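\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\lExt}{\mathcal{E}xt}
\newcommand{\lEnd}{\mathcal{E}nd}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\VrdH}{V^r_d(\abs{H})}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
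\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Brill-Noether theory on abelian surfaces via matrix pencils]{Brill-Noether theory for curves on abelian surfaces via matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayer and Li on the non-emptiness, dimension and irreducible components of the Brill-Noether loci $\VrdH$ over the primitive linear system of a generic abelian surface. After a Fourier-Mukai transform, the theorem comes down to the normal form of a general matrix of linear forms in two variables. The proof uses no Bridgeland stability, no stratification and no induction, and it shows that $\VrdH$ is smooth at every point.
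\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lazarsfeld \cite{Laz} showed that linear series with negative Brill-Noether number never occur on a smooth curve that generates the Picard group of a K3 surface. On abelian surfaces they do occur. Following work of Knutsen, Lelli-Chiesa and Mongardi \cite{KLM}, Bayer and Li \cite{BL} used wall-crossing to determine exactly when, allowing singular curves and torsion-free sheaves. In this article we derive their theorem from a local computation at one point of the dual surface.

Let $X$ be a complex abelian surface with $\NS(X)=\Z H$, where $H$ is ample and $H^2=2g-2$. For integers $r\ge 0$ and $d$, put $\chi=d+1-g$ and $\rho=g-(r+1)(r+1-\chi)$. The locus $\VrdH$ parametrizes pairs of a curve $C\in\abs{H}$ and a rank one torsion-free sheaf $F$ on $C$ with $\chi(F)=\chi$ and $h^0(F)=r+1$. As $h^0(F)\ge\chi(F)$, we always assume $r+1\ge\chi$; this is implicit in \cite{BL}.

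\begin{Thm}\label{thm:main}
Suppose $\chi\neq0$, and let $D$ be the residue of $r+1$ modulo $\abs{\chi}$, with $0\le D<\abs{\chi}$. Then $\VrdH\neq\emptyset$ if and only if
\begin{equation}\label{eq:main}
\rho+g-2\ \ge\ D\abs{\chi}-D^2 ,
\end{equation}
and in that case it is smooth of dimension $\rho+g-2$. It is irreducible if \eqref{eq:main} is strict. If equality holds, it consists of $\bigl(\frac{g-1}{\chi}\bigr)^2$ disjoint copies of the Grassmannian $\Gr(D,\abs{\chi})$.
\end{Thm}

This is \cite[Theorem 1.1]{BL}, with generic smoothness improved to smoothness. The necessity of \eqref{eq:main}, and its sufficiency for $d\ge r(r+1)$, go back to \cite{KLM}.

The argument does not depend on the rank, so it also gives \cite[Theorem 1.2]{BL}. Write $M_X(\vv)$ for the moduli space of Gieseker-stable sheaves with Chern character $\vv=(k,H,\chi)$, and $\vv^2=H^2-2k\chi$.

\begin{Thm}\label{thm:rank}
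Suppose $k\ge0$ and $\chi<0$, and let $D$ be as above. There is a sheaf in $M_X(\vv)$ with $h^0=r+1$ if and only if $\vv^2-(r+1)(r+1-\chi)\ge D\abs{\chi}-D^2$. Such sheaves then form a smooth irreducible variety of dimension $\vv^2+2-(r+1)(r+1-\chi)$.
\end{Thm}

\subsection{Comparison with \texorpdfstring{\cite{BL}}{[BL]}}
Bayer and Li move to a wall in the space of stability conditions and stratify the Brill-Noether locus according to Jordan-H\"older factors there. They then run three inductions through moduli spaces of complexes: one for emptiness, one for existence, and one to bound the dimension of every stratum. Here all of this is replaced by Proposition~\ref{prop:key}, which rests on the surjectivity of one differential. The outcome, a dense Grassmannian bundle, agrees with theirs, and our passage from $M_X(\vv)$ to $\abs{H}$ follows \cite[Section 5]{BL}.

We use no result of \cite{BL} or \cite{KLM}. Besides standard facts on stable sheaves and the Fourier-Mukai transform, we quote only Theorem~\ref{thm:MY}, due to Mukai and Yoshioka. It concerns entire moduli spaces of sheaves, and \cite{BL} relies on its extension to complexes.

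\subsection{Proof strategy}
Let $n=-\chi>0$ and $h=r+1=sn+D$. The Fourier-Mukai transform of $F$ is a stable sheaf $G$ of rank $n$ on the dual surface. Its stalk $G_0$ at the origin is presented by an $(h+n)\times h$ matrix with entries in the maximal ideal $\mm$. Every first order deformation of $G_0$ comes from a deformation of $G$. So the Brill-Noether locus is smooth, and at its general point the linear part of the matrix is general. This forces
\[ G_0\cong(\mm^s)^{\oplus (n-D)}\oplus(\mm^{s+1})^{\oplus D}, \]
which explains the division with remainder. Filling in the singularity gives a stable sheaf $E\supset G$. Inequality \eqref{eq:main} is the Bogomolov inequality for $E$, and $G$ is recovered from $E$ and a subspace of codimension $D$ in its fiber at the origin.

\subsection{Generalisation}
As in \cite{BL}, it is enough to assume that $H^2$ divides $H.C$ for every curve $C\subset X$; see Section~\ref{sect:general}.

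\subsection{Related work}
The Fourier-Mukai transform was applied to general curves in $\abs{H}$ by Paris, as reported in \cite[Introduction]{KLM}. Proposition~\ref{prop:FM} is due to Yoshioka \cite[Section 3.1]{Yos}; we include a proof along his lines. Chien \cite{Chi} combines wall-crossing with the correspondence between sections of $F$ and singularities of its transform, to compute the codimension of the locus $h^0\neq0$ when $c_1$ is a multiple of $H$. For ideal sheaves, the case $n=1$, the general stalk was found by Bayer, Chen and Jiang \cite{BCJ}, as a consequence of dimension estimates. Lemma~\ref{lem:orbit} is the generic case of Kronecker's classification of pencils \cite[Chapter XII]{Gan}, and Lemma~\ref{lem:global} is the standard device for deforming singularities of sheaves on surfaces, cf.~\cite{Art}.

\section{Background: Fourier-Mukai transform, moduli spaces}\label{sect:background}

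\subsection{Review: the Fourier-Mukai transform}
The following facts are in \cite{Muk81} and \cite[Section 1]{Muk87}. Let $\hX=\Pic^0(X)$, and let $\Phi\colon D^b(X)\to D^b(\hX)$ and $\Psi\colon D^b(\hX)\to D^b(X)$ be the integral functors whose kernels are the Poincar\'e bundle $\cP$ and $\cP^{-1}$. Then $\Phi[1]$ and $\Psi[1]$ are inverse equivalences. They match the action of $X$ by translation on $D^b(X)$ with the action of $X\cong\Pic^0(\hX)$ by tensor product on $D^b(\hX)$. On Chern characters, $\Phi[1]$ acts by $(k,c,\chi)\mapsto(-\chi,\widehat c,-k)$, where $c\mapsto\widehat c$ is an isometry $\NS(X)\cong\NS(\hX)$ and $\hH$ is ample. Thus $\Phi[1]$ preserves the \emph{degree}, which we normalize to be the integer $c_1.H/H^2$ on $X$ and $c_1.\hH/\hH^2$ on $\hX$.

For a sheaf $F$, the object $\Phi(F)$ is locally a complex of vector bundles in degrees $0,1,2$, whose fiber at $P\in\hX$ computes $H^*(F\otimes P)$. The same holds for $\Psi$, and in flat families. Writing $\Phi^i$ for the cohomology sheaves, we get:
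\begin{itemize}
\item[(V0)] If $\Hom(P,F)=0$ for general $P\in\Pic^0$, then $\Phi^0(F)=0$.
\item[(V2)] If $\Hom(F,P)=0$ for all $P\in\Pic^0$, then by Serre duality the complex can be chosen in degrees $0,1$. In particular $\Phi^2(F)=0$.
\end{itemize}

\subsection{Moduli spaces and determinants}
We refer to \cite{HL} for stable sheaves, including the Bogomolov inequality $\ch(E)^2\ge0$ for slope-semistable $E$. In degree one and positive rank, Gieseker and slope (semi)stability all coincide. In degree one and rank zero, every pure sheaf is stable, being torsion-free of rank one on an integral curve. In both cases a stable sheaf $F$ of degree one satisfies:
\begin{equation}\label{eq:quot}
\text{every quotient of $F$ of degree $\le0$ has finite length.}
\end{equation}

\begin{Thm}[Mukai, Yoshioka]\label{thm:MY}
Let $\vv=(k,H,\chi)$ with $k\ge0$ and $(k,\chi)\neq(0,0)$. Then $M_X(\vv)\ne\emptyset$ if and only if $\vv^2\ge0$, and it is then smooth, projective and irreducible of dimension $\vv^2+2$.
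\begin{enumerate}
\item[(a)] If $\vv^2>0$, then up to translation $E\mapsto(\det\Phi(E),\det E)$ is the Albanese map $M_X(\vv)\to X\times\hX$.
\item[(b)] If $\vv^2=0$, then each $E\in M_X(\vv)$ is locally free, and exactly $k^2$ line bundles $P\in\Pic^0(X)$ satisfy $E\otimes P\cong E$.
\end{enumerate}
\end{Thm}

See \cite{Muk84} for smoothness and \cite[Theorem 0.1]{Yos} for $\vv^2>0$. For $\vv^2=0$ the sheaves are simple semi-homogeneous bundles; see \cite[Sections 5--7]{Muk78}, where the count in (b) is Proposition 7.1. The theorem applies equally to $(\hX,\hH)$.

Let $\Pic^H(X)$ be the component of $\Pic(X)$ containing $H$. The orbit map $X\to\Pic^H(X)$, $a\mapsto t_a^*H$, is an \'etale cover of degree $\chi(H)^2=(g-1)^2$. By base change, if $X$ acts on a scheme $T$ and $f\colon T\to\Pic^H(X)$ is equivariant, then
\begin{equation}\label{eq:cover}
\text{the action map } X\times f^{-1}(H)\to T \text{ is an \'etale cover of degree } (g-1)^2 .
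\end{equation}
For a sheaf $E$ on $\hX$, put $\delta(E)=\det(\Psi(E)[1])$.

\begin{Cor}\label{cor:fiber}
Let $\ww=(n,\hH,m)$ with $n>0$ and $\ww^2\ge0$, and let $Z$ be the fiber over $H$ of $\delta\colon M_{\hX}(\ww)\to\Pic^H(X)$. Then $Z$ is irreducible if $\ww^2>0$, and consists of $(g-1)^2/n^2$ points if $\ww^2=0$.
\end{Cor}

\begin{proof}
The map $\delta$ is equivariant, hence smooth and surjective. Its Stein factorization is therefore an \'etale cover $Y\to\Pic^H(X)$, with $Y$ an abelian surface. If $\ww^2>0$, then by (a) the projection $X\times\hX\to\hX\cong\Pic^H(X)$ factors through $Y$. So the cover has a section and is trivial, and the smooth variety $Z$ is connected. If $\ww^2=0$, then $Z$ is finite, and by (b) each copy of $X$ in $X\times Z$ covers $M_{\hX}(\ww)$ with degree $n^2$. Now apply \eqref{eq:cover}.
\end{proof}

\begin{Prop}[Yoshioka]\label{prop:FM}
For $k\ge0$ and $n>0$, the functor $\Phi[1]$ induces an isomorphism $M_X(k,H,-n)\cong M_{\hX}(n,\hH,-k)$.
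\end{Prop}

\begin{proof}
Let $F\in M_X(k,H,-n)$. We first show that $\Hom(P,F)\ne0$ for only finitely many $P\in\Pic^0(X)$. Take non-zero maps $P_i\to F$ from $m>k$ distinct such line bundles, and let $K\neq0$ be the kernel of $\bigoplus P_i\to F$. Suppose $K$ has a slope-stable subsheaf $K'$ of degree $0$. A non-zero projection $K'\to P_i$ identifies $P_i$ with $K'^{\vee\vee}$, so there is only one. Then $P_i\to F$ factors through the finite length sheaf $P_i/K'$, contradicting the purity of $F$. Hence all non-zero subsheaves of $K$ have degree $\le-1$. By \eqref{eq:quot}, the cokernel of $\bigoplus P_i\to F$ has finite length $t$. So $\ch(K)=(m-k,-H,n+t)$ and $K$ is slope-stable. The Bogomolov inequality gives $2(m-k)n\le H^2$, which bounds $m$.

By \eqref{eq:quot} and (V2), $\Phi(F)$ is locally a map of vector bundles in degrees $0,1$. We have just seen that this map is injective on all but finitely many fibers. So $G=\Phi(F)[1]$ is a sheaf of projective dimension $\le1$ that is locally free outside a finite set. It is therefore torsion-free.

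Let $0\to G'\to G\to G''\to0$ separate the Harder-Narasimhan factors of positive slope from those of slope $\le0$. Then $\Psi^2(G')=0$ by (V2). A line bundle of degree $0$ that maps non-trivially to $G''$ is the double dual of one of its finitely many slope-stable factors, so $\Psi^0(G'')=0$ by (V0). Since $\Psi(G)=F[-1]$, the long exact sequence shows that $T=\Psi(G'')[1]$ is a sheaf and a quotient of $F$. As $\deg T=\deg G''\le0$, it has finite length. Then $\Phi(T)=G''[-1]$ is a sheaf in degree $0$, so $G''=0$. The degrees of the Harder-Narasimhan factors of $G$ are thus positive integers with sum $1$, and $G$ is stable.

By base change, $F\mapsto G$ preserves flat families. It defines an injective morphism between smooth irreducible projective varieties of the same dimension, hence an isomorphism.
\end{proof}

\section{The general stalk}\label{sect:stalk}

Fix integers $n>0$ and $h\ge0$, and write $h=sn+D$ with $0\le D<n$. Let $R=\cO_{\hX,0}$, with maximal ideal $\mm=(x,y)$. We write $\Mat(\cdot)$ for the $(h+n)\times h$ matrices with entries in a given module. The group $\Gamma=\GL_{h+n}(\C)\times\GL_h(\C)$ acts on them by row and column operations. Set
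\[ N=(\mm^s)^{\oplus(n-D)}\oplus(\mm^{s+1})^{\oplus D}\subset R^n . \]
Its colength is $\ell=n\binom{s+1}{2}+D(s+1)$, and expanding $h=sn+D$ gives
\begin{equation}\label{eq:ell}
2n\ell=h(h+n)+D(n-D).
\end{equation}
The relations among the generators $x^e,x^{e-1}y,\dots,y^e$ of $\mm^e$ are given by the $(e+1)\times e$ matrix with $y$ on the diagonal and $-x$ just below it. Taking direct sums, we obtain a minimal resolution
\[ 0\to R^h\xrightarrow{\ L\ }R^{h+n}\xrightarrow{\ B\ }N\to0 . \]
The entries of $L$ are linear forms, and the $i$-th row $b_i$ of $B$ is homogeneous of degree $e_i\in\{s,s+1\}$, where $N=\bigoplus_i\mm^{e_i}$. The same matrices resolve $\bigoplus_i(x,y)^{e_i}$ over $\C[x,y]$.

\begin{Lem}\label{lem:orbit}
The $\Gamma$-orbit of $L$ is dense in $\Mat(\mm/\mm^2)$.
\end{Lem}

\begin{proof}
A pair $(p,q)\in\Gamma$ with $pL=Lq$ is determined by the endomorphism of $\bigoplus_i(x,y)^{e_i}$ that it induces. The component $(x,y)^{e_i}\to(x,y)^{e_j}$ of this endomorphism is multiplication by a form of degree $e_j-e_i$. So the stabilizer of $L$ has dimension at most $(n-D)^2+2D(n-D)+D^2=n^2$. The orbit then has dimension at least $(h+n)^2+h^2-n^2=2h(h+n)$, which is the dimension of $\Mat(\mm/\mm^2)$.
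\end{proof}

Terms of higher order do not change the cokernel:

\begin{Lem}\label{lem:determined}
If $A\in\Mat(R)$ satisfies $A\equiv L \bmod \mm^2$, and $\coker A$ is torsion-free of rank $n$, then $\coker A\cong N$.
\end{Lem}

\begin{proof}
Consider the map $u\mapsto uL$ on row vectors. Its cokernel $\Ext^1_R(N,R)=\Ext^2_R(R^n/N,R)$ is killed by $\mm^{s+1}$, and the same holds over $\C[x,y]$. As $L$ is linear, this gives $(\mm^eR^{h+n})L=\mm^{e+1}R^h$ for $e\ge s$. By Nakayama's lemma, also $(\mm^eR^{h+n})A=\mm^{e+1}R^h$ for $e\geq s$.

Now $b_iA=b_i(A-L)$ lies in $\mm^{e_i+2}R^h$, so $b_iA=c_iA$ for some $c_i\in\mm^{e_i+1}R^{h+n}$. The rows $b_i-c_i$ define a map $R^{h+n}\to N$ that factors through $\coker A$. It agrees with $B$ modulo $\mm N$, so it is surjective. A surjection between torsion-free modules of equal rank is an isomorphism.
\end{proof}

\section{Main proof}\label{sect:main}

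We keep the notation of Section~\ref{sect:stalk}. Let $\vv=(k,H,-n)$ with $k\ge0$, and identify $M=M_X(\vv)$ with $M_{\hX}(n,\hH,-k)$ via $F\mapsto G=\Phi(F)[1]$. Let $M^h\subset M$ be the locus where $h^0(F)=h$. It carries the usual determinantal scheme structure: \'etale locally near one of its points, the cohomology of the universal family is computed by a complex $\cO^h\to\cO^{h+n}$, and $M^h$ is the zero scheme of this map.

By base change, $H^*(F)$ is the cohomology of the derived fiber of $G[-1]$ at $0$. So $G\in M^h$ if and only if the minimal resolution of the stalk $G_0$ has the form
\begin{equation}\label{eq:res}
0\to R^h\xrightarrow{\ A\ }R^{h+n}\to G_0\to0,\qquad A\in\Mat(\mm).
\end{equation}

\begin{Lem}\label{lem:global}
For $G\in M$, the localization map $\Ext^1(G,G)\to\Ext^1_R(G_0,G_0)$ is surjective.
\end{Lem}

\begin{proof}
The sheaf $\lExt^1(G,G)$ has finite support and $\lExt^2(G,G)=0$. So the local-to-global spectral sequence gives an exact sequence
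\[ \Ext^1(G,G)\to H^0(\lExt^1(G,G))\to H^2(\lEnd\, G)\to\Ext^2(G,G)\to0 . \]
We have $H^2(\lEnd\, G)=H^2(\lEnd\, G^{\vee\vee})$, as the two sheaves differ at finitely many points. By Serre duality, the last two groups in the sequence are thus dual to $\End(G^{\vee\vee})$ and $\End(G)$. Both equal $\C$ by slope-stability. Hence the third arrow is bijective and the first is surjective.
\end{proof}

\begin{Prop}\label{prop:key}
The scheme $M^h$ is smooth of codimension $h(h+n)$ in $M$ at each of its points, and the sheaves with $G_0\cong N$ are dense in it.
\end{Prop}

\begin{proof}
Let $G\in M^h$, and let $(S,t_0)$ be an \'etale neighborhood of $G$ in $M$ with a universal family $\cG$ on $S\times\hX$. By flatness, after shrinking $S$, the resolution \eqref{eq:res} extends to a resolution of $\cG$ near $S\times\{0\}$. This gives a family of matrices $A_t\in\Mat(R)$ presenting $(\cG_t)_0$, with $A_{t_0}=A$. By base change, the preimage $S^h\subset S$ of $M^h$ is the subscheme where $A_t\equiv0\bmod\mm$. We claim that
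\[ j\colon S\times\Gamma\to\Mat(R/\mm^2),\qquad (t,p,q)\mapsto pA_tq \bmod \mm^2 \]
is smooth at $(t_0,1,1)$.

By \eqref{eq:res}, the group $\Ext^1_R(G_0,G_0)$ is the quotient of $\Mat(R)$ by the matrices $pA+Aq$, with $p,q$ square matrices over $R$. Up to sign, the localization map sends $\xi\in T_{t_0}S=\Ext^1(G,G)$ to the class of the derivative $\partial_\xi A_t$. So Lemma~\ref{lem:global} says that every element of $\Mat(R)$ can be written as
\[ \partial_\xi A_t+pA+Aq . \]
Since $A\in\Mat(\mm)$, only the constant terms of $p$ and $q$ matter modulo $\mm^2$. Thus the differential of $j$ is surjective, which proves the claim.

The linear subspace $\Mat(\mm/\mm^2)\subset\Mat(R/\mm^2)$ has codimension $h(h+n)$, and its scheme-theoretic preimage is $S^h\times\Gamma$. So $S^h$ is smooth of that codimension at $t_0$. Moreover, $S^h\times\Gamma\to\Mat(\mm/\mm^2)$ is smooth, hence open, near $(t_0,1,1)$. By Lemma~\ref{lem:orbit}, every neighborhood of $t_0$ in $S^h$ therefore contains a point $t$ with $pA_tq\equiv L\bmod\mm^2$ for some $(p,q)\in\Gamma$. Lemma~\ref{lem:determined} gives $(\cG_t)_0\cong N$.
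\end{proof}

It remains to list the sheaves with stalk $N$. Put $\ww=(n,\hH,\ell-k)$. By \eqref{eq:ell},
\begin{equation}\label{eq:w}
\ww^2=\vv^2-2n\ell=\vv^2-h(h+n)-D(n-D).
\end{equation}
Let $U\subset M_{\hX}(\ww)$ be the open set of sheaves that are locally free at $0$. Let $\GG\to U$ be the \'etale locally trivial Grassmannian bundle of pairs $(E,W)$, where $W\subset E/\mm E$ is a subspace of codimension $D$; here $\mm$ also denotes the ideal sheaf of $0$. Write $E_W\subset E$ for the preimage of $W$.

\begin{Thm}\label{thm:technical}
The rule $(E,W)\mapsto\mm^sE_W$ defines an injective $X$-equivariant morphism $\gamma\colon\GG\to M^h$ with dense image, and $\delta(\mm^sE_W)=\delta(E)$. In particular, $M^h\neq\emptyset$ if and only if $\ww^2\ge0$, and then $M^h$ is irreducible.
\end{Thm}

\begin{proof}
In a basis of $E_0$ adapted to $W$, the stalk of $G=\mm^sE_W$ is $N\subset R^n$. Modifying a torsion-free sheaf at a point does not affect slope-stability, so $G\in M^h$. The construction works in families and commutes with tensoring by line bundles, so $\gamma$ is an equivariant morphism. The quotient $E/G$ is an iterated extension of the skyscraper sheaf at $0$, which $\Psi$ sends to $\cO_X$. Hence $\delta(G)=\delta(E)$.

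Conversely, let $G\in M^h$ with $G_0\cong N$. Let $E$ be the sheaf that equals $G$ away from $0$ and $G^{\vee\vee}$ near $0$. The inclusion $G_0\subset E_0$ is isomorphic to $N\subset N^{\vee\vee}=R^n$. So $E\in U$, and $G=\mm^sE_W$ for the unique $W$ with $G/\mm^{s+1}E=(\mm^s/\mm^{s+1})\otimes W$. Thus $\gamma$ is a bijection onto the set of sheaves with stalk $N$, which is dense by Proposition~\ref{prop:key}.

Finally, a general translate of any sheaf in $M_{\hX}(\ww)$ lies in $U$. The last assertion now follows from Theorem~\ref{thm:MY}.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The duality $F\mapsto\lExt^1(F,\cO_X)$ preserves the support curve and transposes the two-term complex computing $H^*(F)$. It replaces $(\chi,r+1)$ by $(-\chi,r+1-\chi)$, which changes neither $\rho$ nor $D$. So we may assume $n=-\chi>0$ and $h=r+1\ge0$.

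Take $\vv=(0,H,-n)$. A sheaf $F\in M$ supported on $C$ has determinant $\cO_X(C)$, so $V=\VrdH$ is the fiber over $H$ of $\delta\colon M^h\to\Pic^H(X)$. By \eqref{eq:cover}, $X\times V\to M^h$ is an \'etale cover. Equation \eqref{eq:w} reads
\[ \ww^2=\rho+g-2-D(n-D). \]
By Theorem~\ref{thm:technical}, $V$ is therefore non-empty if and only if \eqref{eq:main} holds. By Proposition~\ref{prop:key}, it is then smooth of dimension $2g-h(h+n)-2=\rho+g-2$.

Let $Z\subset M_{\hX}(\ww)$ be as in Corollary~\ref{cor:fiber}, and let $\GG_Z$ be the restriction of $\GG$ to $Z\cap U$. The preimage in $X\times V$ of the dense invariant subset $\gamma(\GG)\subset M^h$ is $X\times\gamma(\GG_Z)$. So $\gamma(\GG_Z)$ is dense in $V$.

If \eqref{eq:main} is strict, then $Z$ is irreducible, and hence so are $\GG_Z$ and $V$. If equality holds, then $Z$ consists of $(g-1)^2/n^2$ points, all of which lie in $U$ by Theorem~\ref{thm:MY}(b). So $\GG_Z$ is a disjoint union of that many copies of $\Gr(D,n)$. Its image is closed and dense, hence all of $V$. Thus $\GG_Z\to V$ is a bijective morphism of smooth complex projective varieties, and so an isomorphism.
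\end{proof}

\begin{Rem}
The example singled out in the introduction of \cite{BL} is $(g,r,d)=(28,5,24)$. Here $n=3$, $s=2$, $D=0$ and $\ww^2=0$. So $\VrdH$ consists of $81$ reduced points, the transforms of sheaves $\mm^2E$ with $E$ semi-homogeneous of rank three.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Proposition~\ref{prop:key}, Theorem~\ref{thm:technical} and \eqref{eq:w} with $n=-\chi$ and $h=r+1$.
\end{proof}

\section{Generalisation}\label{sect:general}

The hypothesis $\NS(X)=\Z H$ was used only to know that degrees of sheaves on $X$ and $\hX$ are integers. On $X$, this holds whenever $H^2$ divides $H.C$ for every curve $C$. It then holds on $\hX$, because $c\mapsto\widehat c$ is an isometry. Under this assumption $H$ is primitive and semistable sheaves of degree one are stable, which is all that the sources of Theorem~\ref{thm:MY} require. Theorems~\ref{thm:main} and~\ref{thm:rank} therefore hold for every such $(X,H)$, with the same proofs.

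\end{document}
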